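\documentclass[aps,pra,onecolumn,amssymb,amsmath]{revtex4-1}
\newcommand{\E}{\mathbb{E}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Stability of periodic traveling waves of the nonlinear Schr\"odinger equation with dispersion up to fourth order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The cubic nonlinear Schr\"odinger equation with second, third and fourth order dispersion has a one-parameter class ${\cal P}_+$ of exact ${\rm cn}^2$ waves, found by Kruglov. We prove that every periodic wave of this class is orbitally stable under perturbations of its own period. This holds at any amplitude and includes the sign-changing and pure-quartic waves. Each wave belongs to a four-parameter family of stable waves with independent period, wave number, velocity and frequency shift. The nonnegative waves are the unique ground states, which gives a family of sharp Sobolev inequalities on the circle. In an explicit range containing the soliton trains, the waves are linearly unstable on every higher multiple of their period. All proofs are analytical.
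\end{abstract}

\maketitle

\section{Introduction}

Short optical pulses in waveguides with engineered dispersion are described by the nonlinear Schr\"odinger equation (NLSE) with third and fourth order terms. This equation has an exact ${\rm sech}^2$ soliton, found in Ref.~\cite{KH} without third order dispersion and in Ref.~\cite{KRH} with it. Kruglov \cite{K} showed that this soliton is the limit of a class ${\cal P}_+$ of periodic waves, which depend on one constant $p$ and all have the same velocity. Elliptic solutions of the same real profile equation occur in the theory of the Swift--Hohenberg equation \cite{CNW}, where many other periodic solutions are also known \cite{PT}. Triki and Kruglov \cite{TK} recently obtained three further exact pulse trains of the NLSE and tested them by simulations with noise.

Rigorous results have mainly concerned solitary waves. Natali and Pastor \cite{NP} proved orbital stability of the ${\rm sech}^2$ soliton using Albert's total positivity method \cite{Al}. Further results on stability, uniqueness and nondegeneracy of solitary waves are given in Refs.~\cite{BCDN,BMN,U1,U2}. Angulo Pava and Natali \cite{AN} extended total positivity to periodic waves. Periodic waves of the fractional NLSE were studied in Ref.~\cite{MB}, where the last step is numerical. We know of no proof of stability for the periodic waves of class ${\cal P}_+$.

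There are two obstacles to such a proof. First, the period of the exact wave changes with its wave number, so the exact formula does not give the Vakhitov--Kolokolov slope at fixed period. Second, part of the class changes sign and has a Fourier spectrum with a dip at the center, so that total positivity fails.

In this paper we prove stability for the whole class (Statement 3). We then enlarge it from one to four parameters (Statement 4), characterize its nonnegative members as ground states (Statement 5), and show that the restriction on the period of the perturbation cannot in general be removed (Statement 6).

\section{Periodic traveling waves and their Fourier spectrum}

We use the notation of Ref.~\cite{K} for the generalized NLSE,
\begin{equation}
i\psi_z=\alpha\psi_{\tau\tau}+i\sigma\psi_{\tau\tau\tau}-\epsilon\psi_{\tau\tau\tau\tau}-\gamma|\psi|^2\psi .
\label{1}
\end{equation}
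The periodic waves of class ${\cal P}_+$ exist for $\gamma\epsilon<0$ and $\gamma p>0$, with arbitrary $\alpha$ and $\sigma$. We assume these conditions throughout. With $b=3\sigma^2/(8\epsilon)-\alpha$, the frequency shift, inverse velocity and wave number are
\begin{equation}
\delta=-\frac{\sigma}{4\epsilon},\qquad q=2\alpha\delta+3\sigma\delta^2+4\epsilon\delta^3,\qquad
\kappa=p-\frac{4b^2}{25\epsilon}-\frac{\sigma^2}{16\epsilon^2}\left(\frac{3\sigma^2}{16\epsilon}-\alpha\right).
\label{2}
\end{equation}
Let $T_p$ be the period of the profile and $\ell=2\pi/T_p$. The substitution
\begin{equation}
\psi=\ell^2\sqrt{-30\epsilon/\gamma}\;\Psi(\zeta,x)\,e^{i(\kappa z-\delta\tau)},\qquad x=\ell(\tau-qz),\qquad \zeta=-\epsilon\ell^4z
\label{3}
\end{equation}
transforms Eq.~(\ref{1}) into
\begin{equation}
i\Psi_\zeta={\cal D}\Psi-30|\Psi|^2\Psi,\qquad {\cal D}=\partial_x^4-5s\,\partial_x^2+\omega ,
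\label{4}
\end{equation}
where
\[
s=-\frac{b}{5\epsilon\ell^2},\qquad c=-\frac{p}{18\epsilon\ell^4}>0,\qquad \omega=4s^2+18c .
\]
The parameter $s$ has the sign of $8\alpha\epsilon-3\sigma^2$.

In these variables Kruglov's wave is the $2\pi$-periodic solution of
\begin{equation}
u'^2=F(u),\qquad F(u)=-2u^3+su^2+2cu-\tfrac23sc .
\label{5}
\end{equation}
For $c>0$ the cubic $F$ has real roots $u_1<u_2<u_3$. The wave oscillates between $u(\pi)=u_2$ and $u(0)=u_3$, and differentiation of Eq.~(\ref{5}) confirms that ${\cal D}u=30u^3$. For $s\ne0$ the numbers $Y_j=6u_j/s$ are the roots of
\begin{equation}
Y^3-3Y^2-2PY+4P=0,\qquad P=\frac{18c}{s^2}=-\frac{25\epsilon p}{b^2}.
\label{6}
\end{equation}

We shall work with the Weierstrass form
\begin{equation}
u(x)=s/6-2\wp(x+i\rho),
\label{7}
\end{equation}
where $\wp$ has half-periods $\pi$ and $i\rho$. Its invariants are $g_2=E_4/12$ and $g_3=E_6/216$. Here $E_2,E_4,E_6$ are the Eisenstein series
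\[
E_j=1+\beta_j\sum_{n\ge1}\frac{n^{j-1}}{e^{2n\rho}-1},\qquad (\beta_2,\beta_4,\beta_6)=(-24,240,-504).
\]
Comparison with Eq.~(\ref{5}) gives
\begin{equation}
E_4=s^2+12c,\qquad E_6=s(18c-s^2).
\label{8}
\end{equation}
The Fourier series of $\wp$ \cite{WW} gives $u=\sum_na_ne^{inx}$ with
\begin{equation}
a_0=\frac{s+E_2}{6},\qquad a_n=\frac{n}{\sinh n\rho}\quad(n\neq0).
\label{9}
\end{equation}
Below, $\av{\cdot}$ denotes the average over a period and $*$ the convolution of sequences.

{\it Statement 1}. (a) Every wave satisfies $0<a_0<1/\rho$. (b) If $s\ge0$, then $u\ge0$ and $a_n^2>a_{n-1}a_{n+1}$ for all $n$. (c) If $\cosh\rho<7$, then $s>0$ and $P<1/3$.

To prove (a), consider the oscillating solution of Eq.~(\ref{5}) for all real $s$ and $c>0$, whatever its period. Its mean is continuous in $(s,c)$. Its other Fourier coefficients are positive, by Eq.~(\ref{9}) and scaling. If the mean vanished, averaging ${\cal D}u=30u^3$ would give $(a*a*a)_0=0$, whereas $(a*a*a)_0\ge a_1^2a_2>0$. The mean is positive at $s=0$, where $u_2=0$, and hence it is positive everywhere.

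The function $-u(\pi+iy)$ of the real variable $y$ is the oscillating solution of Eq.~(\ref{5}) with $s$ replaced by $-s$. By Legendre's relation its mean is $1/\rho-a_0$. This number is therefore positive too.

For (b), the inequalities $F(0)\le0<F'(0)$ give $u_2\ge0$. Hence $a_1=\av{u\cos x}<a_0$, which is the case $n=0$. The other cases follow because $y/\sinh\rho y$ is strictly log-concave and equals $1/\rho>a_0$ at $y=0$.

For (c), let $k$ be the Jacobi modulus and $k'^2=1-k^2$. Jacobi's product formula gives
\[
\sqrt{k'}=\prod_{n\ge1}\tanh^2[(2n-1)\rho/2]<\tanh^2(\rho/2)<3/4 .
\]
Thus $k^2>2/3$. It follows that $E_6<0$ and
\[
\frac{E_6^2}{E_4^3}=1-\frac{27k^4k'^4}{4(1-k^2k'^2)^3}>\frac{100}{343}>\frac14 .
\]
By Eq.~(\ref{8}), $s\neq0$ and this ratio equals $(1-P)^2/(1+2P/3)^3$. For $P\ge1/3$ the last function is at most $\max(324/1331,\,1/5)<1/4$. So $P<1/3$, and $E_6=s^3(P-1)<0$ gives $s>0$. This completes the proof.

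\section{Orbital stability of the ${\cal P}_+$ class}

Equation (\ref{4}) conserves
\[
{\cal H}=\av{\bar\Psi{\cal D}\Psi}-15\av{|\Psi|^4},\qquad {\cal N}=\av{|\Psi|^2}.
\]
It is locally well posed in the algebra $H^2$ of $2\pi$-periodic functions. The conservation laws and the Gagliardo--Nirenberg inequality make the solutions global. For $\Psi=u+v_1+iv_2$ with real $v_1,v_2$, the quadratic part of ${\cal H}$ is $\av{v_1L_+v_1}+\av{v_2L_-v_2}$, where
\[
L_+={\cal D}-90u^2,\qquad L_-={\cal D}-30u^2 .
\]

Let $D_n=n^4+5sn^2+\omega$, so that $D_na_n=30(a*a*a)_n>0$. Put $N=\av{u^2}$ and $Z=30\av{u^4}$. Since all $a_n$ are positive, we can introduce random integers $X_1,\dots,X_4$ with the law
\begin{equation}
{\rm Prob}(n_1,\dots,n_4)=\frac{30}{Z}\,a_{n_1}a_{n_2}a_{n_3}a_{n_4},\qquad n_1+n_2+n_3+n_4=0 .
\label{10}
\end{equation}
Each $X_j$ has the distribution $\mu_n=D_na_n^2/Z$. We write $\E h$ for the expectation of $h(X_1)$. If a real function $v$ has Fourier coefficients $a_nh_n$, then
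\begin{equation}
\av{v{\cal D}v}=Z\,\E|h|^2,\qquad 30\av{u^2v^2}=Z\,\E[h(X_1)h(X_2)] .
\label{11}
\end{equation}

{\it Statement 2}. Let $u$ be any periodic wave of class ${\cal P}_+$, and let $v\in H^2$ be real and nonzero. If $\av{uv}=0$, then $\av{vL_-v}>0$. If $\av{uv}=\av{u'v}=0$, then $\av{vL_+v}>0$.

By Eq.~(\ref{11}),
\[
\av{vL_-v}=\tfrac12Z\,\E\big|h(X_1)-\overline{h(X_2)}\big|^2 .
\]
This vanishes only when $h$ is constant, which proves the first assertion.

The operator $L_+$ preserves parity. For odd $v$ the sequence $h$ is odd and imaginary, and
\[
\av{vL_+v}=\tfrac14Z\,\E\big|h(X_1)+h(X_2)+h(X_3)+h(X_4)\big|^2 .
\]
This vanishes only when $h_{n+m}=h_n+h_m$ for all $n,m$, that is, when $v$ is a multiple of $u'$.

The case of even $v$ is the main part of the proof. It is treated in Appendix B for $\cosh\rho<7$ and in Appendix C for $\cosh\rho\ge7$.

We measure the distance to the orbit of the wave by
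\[
{\rm dist}(\Psi)=\min_{\phi,x_0}\|\Psi-e^{i\phi}u(\cdot+x_0)\|_{H^2}.
\]

{\it Statement 3}. Every periodic wave of class ${\cal P}_+$ is orbitally stable under perturbations of its own period. More precisely, there are constants $d_0,C_0>0$, depending on the wave, such that every $2\pi$-periodic $H^2$ solution of Eq.~(\ref{4}) with ${\rm dist}(\Psi(0))<d_0$ satisfies
\begin{equation}
{\rm dist}(\Psi(\zeta))\le C_0\,{\rm dist}(\Psi(0))\qquad\text{for all real }\zeta .
\label{12}
\end{equation}

We deduce this from Statement 2 by the standard Lyapunov argument \cite{We,GSS,NP}. The functional
\[
{\cal V}={\cal H}-{\cal H}(u)+M({\cal N}-N)^2
\]
is conserved and invariant under phase shifts and translations. It has a critical point at $u$, with quadratic part
\begin{equation}
\av{v_1L_+v_1}+\av{v_2L_-v_2}+4M\av{uv_1}^2 .
\label{13}
\end{equation}
Let $\Sigma$ be the real subspace $\av{u'v_1}=\av{uv_2}=0$. For large $M$ the form (\ref{13}) is coercive on $\Sigma$ in the $H^2$ norm. Otherwise there would be unit vectors in $\Sigma$ on which the form is at most $o(1)$ as $M\to\infty$. The first two terms differ from the squared norm by a weakly continuous form. So a weak limit of these vectors would be nonzero, would satisfy $\av{uv_1}=0$, and would contradict Statement 2.

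By the implicit function theorem, any $\Psi$ near the orbit can be moved by the two symmetries to $u+v$, with $v\in\Sigma$ and $\|v\|_{H^2}$ comparable to ${\rm dist}(\Psi)$. Hence near the orbit ${\cal V}$ lies between two positive multiples of ${\rm dist}(\Psi)^2$. Conservation of ${\cal V}$ and continuity in $\zeta$ give Eq.~(\ref{12}).

\section{Four-parameter family of stable traveling waves}

{\it Statement 4}. Fix a periodic wave of class ${\cal P}_+$. For all $(T,\kappa,q,\delta)$ sufficiently close to its values, Eq.~(\ref{1}) has a solution
\[
\psi=U(\tau-qz)\,e^{i(\kappa z-\delta\tau)}
\]
with a complex profile $U$ of minimal period $T$. These solutions depend smoothly on the four parameters, include the given wave, and are stable in the sense of Statement 3. The profile is real and even when $q$ and $\delta$ have the values in Eq.~(\ref{2}).

For the proof we apply the substitution (\ref{3}) with $\ell=2\pi/T$ and the new parameters. We obtain Eq.~(\ref{4}) with an operator ${\cal D}$ whose symbol is a real monic quartic polynomial depending smoothly on the parameters.

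At the original parameters the Hessian of ${\cal H}$ is invertible on $\Sigma$. For $L_-$ and for the odd part of $L_+$ this is contained in Statement 2. The even part of $L_+$ is positive on a hyperplane and satisfies $\av{uL_+u}=-2Z<0$. An even null vector would span with $u$ a plane on which the form is nonpositive, and this plane would meet the hyperplane. So there is no such vector.

The implicit function theorem now gives a locally unique critical point $\tilde u$ of the new ${\cal H}$ on $u+\Sigma$. It is smooth by elliptic regularity. By symmetry the derivative of ${\cal H}$ also vanishes along $i\tilde u$ and $\tilde u'$, which span a complement of $\Sigma$. Thus $\tilde u$ is a stationary solution. Its first Fourier coefficient is close to $a_1\ne0$, so the period is minimal.

The form (\ref{13}) remains coercive under this small change, and the proof of Statement 3 applies. For $q$ and $\delta$ as in Eq.~(\ref{2}), both ${\cal H}$ and $u+\Sigma$ are invariant under complex conjugation and under reflection. Uniqueness then makes $\tilde u$ real and even. This completes the proof.

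In particular, each admissible $p$ carries stable real waves for a whole interval of periods. So the class ${\cal P}_+$ does not exhaust the bounded waves, contrary to the assertion in Sec.~V of Ref.~\cite{K}. The solutions of Ref.~\cite{TK} also show this incompleteness.

\section{Ground states and a sharp inequality}

Statement 2 is local. For the nonnegative waves there is also a global result.

{\it Statement 5}. Let $8\alpha\epsilon\ge3\sigma^2$, that is, $s\ge0$. Then every complex $2\pi$-periodic $f\in H^2$ satisfies
\begin{equation}
\av{|f''|^2+5s|f'|^2+\omega|f|^2}\ \ge\ \sqrt{30Z}\;\av{|f|^4}^{1/2},
\label{14}
\end{equation}
with $Z$ given explicitly in Eq.~(\ref{3b}). Equality holds only for constant multiples of translates of $u$. Consequently, up to phase and translation, $u$ is the unique nonzero $2\pi$-periodic stationary solution of Eq.~(\ref{4}) with the least action ${\cal H}$.

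We first prove an inequality for the law (\ref{10}) built from any positive, even, summable, log-concave sequence $a$. For all nonnegative sequences $h^{(1)},\dots,h^{(4)}$,
\begin{equation}
\E\prod_{j=1}^4h^{(j)}(X_j)\le\prod_{j=1}^4\|h^{(j)}\|_{\ell^2(\mu)} .
\label{15}
\end{equation}
Carlen, Lieb and Loss \cite{CLL} proved inequalities of this form on spheres and on permutations. Our proof combines the nonlinear power method \cite{Bo} with Efron's theorem \cite{Ef,SW}. That theorem states that, for independent integer variables with log-concave distributions, the conditional expectation of a coordinatewise nondecreasing function given their sum is nondecreasing in the sum.

By approximation it suffices to prove Eq.~(\ref{15}) with $\ell^t(\mu)$ norms, $t>2$, for sequences bounded above and away from zero. Let $L$ bound all the increments $|\ln h^{(j)}_{n+1}-\ln h^{(j)}_n|$, and put
\[
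\Phi_n=\E\big[h^{(1)}(X_1)h^{(2)}(X_2)h^{(3)}(X_3)\,\big|\,X_4=n\big].
\]
The two products $\prod_{j\le3}h^{(j)}(X_j)e^{\pm LX_j}$ are coordinatewise monotone. By Efron's theorem, the increments of $\ln\Phi$ are therefore also bounded by $L$.

Replace $h^{(4)}$ by $\Phi^{1/(t-1)}$. By H\"older's inequality this does not decrease the ratio of the left side of Eq.~(\ref{15}) to the right side. Doing the same for each index in turn replaces $L$ by $L/(t-1)$. On repetition $L\to0$, and the sequences, normalized by $h^{(j)}_0=1$, lie between $e^{-L|n|}$ and $e^{L|n|}$. The variables $X_j$ have exponential tails, so the ratio tends to one. The initial ratio is thus at most one, which proves Eq.~(\ref{15}).

For real $f$ we take $h^{(j)}_n=|f_n|/a_n$ and obtain
\begin{equation}
\av{f^4}\sum_na_n(a*a*a)_n\le\Big(\sum_n\frac{(a*a*a)_n}{a_n}|f_n|^2\Big)^2 .
\label{16}
\end{equation}
By Statement 1(b) this applies to the wave, and it is then Eq.~(\ref{14}).

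Suppose that equality holds for a real $f\neq0$. Then $f$ solves an Euler--Lagrange equation ${\cal D}f={\rm const}\cdot f^3$ and is smooth. Let $\varphi$ be an even sequence of finite support. By strict log-concavity, Eq.~(\ref{16}) remains true for $a(1+\eta\varphi)$ with small $|\eta|$. So the logarithmic derivatives of its two sides agree at $\eta=0$. With $H_n=|f_n|^2/a_n^2$ and
\begin{equation}
(Kh)_n=\E[h(X_2)\,|\,X_1=n],
\label{17}
\end{equation}
this reads $2\,\E H\,\E\varphi=\E[H(3K-1)\varphi]$. The operator $K$ is symmetric with respect to $\mu$, and $K1=1$. Hence $3K(H-\E H)=H-\E H$. Smoothness of $f$ gives $\sum|n|\mu_nH_n<\infty$, and property (ii) of Appendix A shows that $H$ is constant.

Equality also requires $f_{n_1}f_{n_2}f_{n_3}f_{n_4}>0$ whenever the indices sum to zero. After a change of sign and a translation we have $f_0,f_1>0$. The indices $(0,1,n,-n-1)$ then give $f_n>0$ for all $n$, so $f$ is a multiple of $u$.

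For complex $f$ we add the inequalities for ${\rm Re}f$ and ${\rm Im}f$ and use Minkowski's inequality. Equality forces their squares to be proportional, so both are multiples of the same translate of $u$. Finally, a nonzero stationary solution has $2{\cal H}(f)=\av{\bar f{\cal D}f}=30\av{|f|^4}$. Equation (\ref{14}) gives $2{\cal H}(f)\ge Z=2{\cal H}(u)$, which completes the proof.

For pure-quartic dispersion we have $s=0$ and $\rho=\pi$, and Eq.~(\ref{14}) becomes
\[
\av{|f''|^2+\omega|f|^2}\ge\frac{5\omega}{9}\sqrt{\frac{15}{7}}\,\av{|f|^4}^{1/2},\qquad \omega=\frac{9\,\Gamma(1/4)^8}{128\pi^6}.
\]
Its optimizer is the ${\rm cn}^2$ wave of modulus $1/\sqrt2$.

\section{Instability of soliton trains on multiple periods}

The linearization of Eq.~(\ref{4}) at the wave is
\begin{equation}
\partial_\zeta v_1=L_-v_2,\qquad \partial_\zeta v_2=-L_+v_1 .
\label{18}
\end{equation}
The soliton trains of Ref.~\cite{K} correspond to $s>0$ and $P\ll1$.

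{\it Statement 6}. Let $8\alpha\epsilon>3\sigma^2$ and $0<P\le5$. For every $0<\vartheta\le1/2$, Eq.~(\ref{18}) has a pair of nonzero real eigenvalues $\pm\lambda$ on functions with $v(x+2\pi)=e^{2\pi i\vartheta}v(x)$. In particular, the wave is linearly unstable on the period $jT_p$ for every integer $j\ge2$.

Here $u>0$, so we can write $v=u\varphi$. Integration by parts gives
\[
\av{\bar vL_-v}=\av{u^2|\varphi''|^2+W|\varphi'|^2},\qquad
W=2u'^2-4uu''+5su^2=8u^3+3su^2-\tfrac43sc .
\]
The cubic in Eq.~(\ref{6}) is positive at $Y=0$ and negative at $Y=1.65$. Hence $0<Y_2<1.65$. Since $W$ increases with $u$, elimination of $P$ gives
\[
W\ge\frac{s^3}{108}\,\frac{Y_2^2(6+3Y_2-4Y_2^2)}{2-Y_2}>0 .
\]
The boundary condition excludes a nonzero constant $\varphi$. Thus $L_-$ is positive and invertible.

On the other hand, for $v=ue^{i\vartheta x}$ we have
\[
\av{\bar vL_+v}=\sum_na_n^2\,(6\vartheta^2n^2+\vartheta^4+5s\vartheta^2-2D_n)<0 ,
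\]
because $3n^2/2\le2n^4$ and $1/16+5s/4<3E_4+5s^2=2\omega$.

The quotient $\av{\bar vL_+v}/\av{\bar vL_-^{-1}v}$ therefore has a negative infimum. Its denominator is equivalent to $\|v\|^2_{H^{-2}}$, so the infimum is finite and attained, by interpolation and compactness. A minimizer satisfies $L_+v=-\lambda^2L_-^{-1}v$ with $\lambda>0$. Then $e^{\pm\lambda\zeta}(v,\pm\lambda L_-^{-1}v)$ solves Eq.~(\ref{18}). Taking $\vartheta=1/j$ completes the proof.

\section{Discussions and conclusion}

All periodic waves of class ${\cal P}_+$ are nonlinearly stable under perturbations of their own period. Each is surrounded by a four-parameter family of stable waves, whose period and velocity are no longer fixed by the wave number and the fiber. For $8\alpha\epsilon\ge3\sigma^2$ the exact waves are the unique ground states. Statements 3 and 6 show that a soliton train is stable in a lossless ring holding one pulse, and linearly unstable in a ring holding two or more of its pulses.

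The continuation in Statement 4 is local. We have not determined whether the waves with $s<0$ are all ground states. Stability on multiple periods also remains open for $s\le0$ and for $P>5$.

\appendix

\section{Monotonicity for nonnegative waves}

Let $s\ge0$. We call an even sequence monotone if it is monotone in $|n|$. We prove two properties of the operator (\ref{17}) on real even sequences.

(i) $K$ maps bounded nondecreasing sequences to nondecreasing sequences.

(ii) If $\sum(1+|n|)\mu_n|\varphi_n|<\infty$, $\E\varphi=0$ and $3K\varphi=\lambda\varphi$ with $\lambda\ge1$, then $\varphi=0$.

The proof of (i) uses total positivity \cite{Ka,Al,AN}. On the line ${\rm Re}\,x=\pi$ the function $u$ takes all values in $[u_1,u_2]$, and this interval contains zero. So the zeros of $u$ are $\pi\pm iy_0$ modulo periods, with real $y_0$. Its double pole is at $i\rho$. The product formulas for theta functions \cite{WW} give
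\[
u(x)={\rm const}\prod_{j=-\infty}^{\infty}\left(1+\frac{\cos x}{\cosh(y_0+2j\rho)}\right)
\prod_{j=1}^{\infty}\left(1-\frac{\cos x}{\cosh(2j-1)\rho}\right)^{-2}.
\]
Multiplication by each factor acts on the Fourier coefficients $v_n$, $n\ge0$, of an even function. In both cases the matrix is nonnegative and has nonnegative $2\times2$ minors:
\begin{itemize}
\item For $1+\beta\cos x$ with $0<\beta\le1$ the matrix is tridiagonal. The only minors in question equal $1-\beta^2/2$ or $1-\beta^2/4$.
\item For $(1-\beta\cos x)^{-1}$ with $0<\beta<1$ it is, up to positive column factors,
\[
y^{|n-m|}+y^{n+m}=y^{n+m}\min(1+y^{-2n},1+y^{-2m}),\qquad 0<y<1 .
\]
The kernel $\min(\cdot,\cdot)$ has nonnegative minors.
\end{itemize}
By the Cauchy--Binet formula and passage to the limit, multiplication by $u^2$ has the same property. The matrix of $K$ differs from it by positive row and column factors. Its rows are therefore probability distributions with monotone likelihood ratio, and (i) follows.

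For (ii) we construct a comparison sequence by varying $\rho$ in Eq.~(\ref{7}) at fixed $s$. This keeps the period fixed but introduces a constant forcing. For independent $\rho$ and $s$, the differential equation of $\wp$ gives
\begin{equation}
u''''-5su''+\omega u-30u^3=R,\qquad \omega=\frac{3E_4+5s^2}{2},\qquad R=\frac{5s^3-3sE_4+2E_6}{18}.
\label{1a}
\end{equation}
At the wave $R=0$. Let a dot denote $-6\,\partial/\partial\rho$, evaluated at the wave. The Eisenstein series show that $\dot E_2<0$, $\dot E_4>0$ and $\dot E_6<0$. Hence $\dot\omega>0$ and $\dot R<0$. Differentiating Eq.~(\ref{1a}) gives $L_+\dot u=-\dot\omega u+\dot R$, or
\begin{equation}
(3K-1)h^*=\dot\omega g+J,\qquad h^*_n=\frac{\dot a_n}{a_n},\qquad g_n=\frac1{D_n},\qquad J_n=\frac{|\dot R|}{\omega a_0}\,\delta_{n0}.
\label{2a}
\end{equation}
The right side is strictly decreasing in $|n|$. Also $h^*_0<0$ and $h^*_n=6n\coth n\rho$ for $n\neq0$. So the differences $d_j=h^*_{j+1}-h^*_j$, $j\ge0$, are positive and bounded.

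Let $\chi_j$ be the indicator of $|n|>j$. By (i), $3K\chi_j={\rm const}+\sum_iM_{ij}\chi_i$ with $M_{ij}\ge0$. Taking differences in Eq.~(\ref{2a}) gives $\sum_jM_{ij}d_j<d_i$ for all $i$.

The numbers $\Theta_j=\E(\chi_j\varphi)$ are absolutely summable. By symmetry of $K$ they satisfy $\lambda\Theta_j=\sum_iM_{ij}\Theta_i$. If they were not all zero, we would have
\[
\lambda\sum_jd_j|\Theta_j|\le\sum_i|\Theta_i|\sum_jM_{ij}d_j<\sum_id_i|\Theta_i| ,
\]
which is impossible for $\lambda\geq1$. Thus $\varphi=0$.

\section{Statement 2 for $\cosh\rho<7$}

By Statement 1(c), $s>0$ and $P<1/3$. For an even $v$ with coefficients $a_nh_n$,
\[
\av{vL_+v}=Z\,\E[h(1-3K)h],\qquad \av{uv}=Z\,\E(gh).
\]
By Eq.~(\ref{11}), $K$ is compact, self-adjoint and nonnegative on the even part of $\ell^2(\mu)$. Property (ii) shows that $3K$ has norm less than one on sequences of mean zero. We can therefore define
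\[
{\cal C}(g,h)=\sum_{j\ge0}{\rm Cov}\big(g,(3K)^jh\big),
\]
where the covariance is taken with respect to $\mu$.

Let $h\neq0$ and $\E(gh)=0$. Put $h^\circ=h-\E h$ and $I=\E[h^\circ(1-3K)h^\circ]>0$. Since $\E g\,\E h=-{\rm Cov}(g,h)$, the Cauchy--Schwarz inequality gives $(\E g\,\E h)^2\le{\cal C}(g,g)I$. Also $\E[h(1-3K)h]=I-2(\E h)^2$. So it suffices to prove
\begin{equation}
2{\cal C}(g,g)<(\E g)^2 .
\label{1b}
\end{equation}
This is the Vakhitov--Kolokolov condition.

Equation (\ref{2a}) gives
\[
2\,\E h^*=\dot\omega\,\E g+\E J,\qquad \dot\omega\,{\cal C}(g,g)+{\cal C}(g,J)=-{\rm Cov}(g,h^*).
\]
Since $2\,\E(gh^*)=\dot N/Z$, we obtain
\[
\dot\omega\,[2{\cal C}(g,g)-(\E g)^2]=-\dot N/Z+\E g\,\E J-2{\cal C}(g,J).
\]
By (i) and Chebyshev's inequality for similarly ordered sequences, every term of ${\cal C}(g,J)$ is nonnegative. Thus ${\cal C}(g,J)\ge{\rm Cov}(g,J)=(1/\omega-\E g)\,\E J$. With $\E g=N/Z$ and $\E J=a_0|\dot R|/Z$, Eq.~(\ref{1b}) follows from
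\begin{equation}
a_0|\dot R|\,(3\omega N-2Z)<\omega Z\dot N .
\label{2b}
\end{equation}

All quantities here are explicit. Let $m_j=\av{u^j}$. Averaging $(u^ju')'$ gives
\[
(2j+3)m_{j+2}=(j+1)s\,m_{j+1}+(2j+1)c\,m_j-\tfrac23jsc\,m_{j-1},
\]
and hence
\begin{equation}
3N=sa_0+c,\qquad 7Z=12a_0s^3+64a_0sc+50c^2 .
\label{3b}
\end{equation}
These identities hold for every wave of the class. The first holds also for independent $\rho$ and $s$, with $c=(E_4-s^2)/12$, so we may differentiate it. Ramanujan's identities \cite{Ra} read
\[
\dot E_2=E_2^2-E_4,\qquad \dot E_4=4(E_2E_4-E_6),\qquad \dot E_6=6(E_2E_6-E_4^2).
\]
Together with Eqs.~(\ref{8}) and (\ref{9}) they give
\begin{equation}
\dot N=2(sa_0^2+4a_0c-2sc),\qquad |\dot R|=8(a_0s^3+s^2c-3a_0sc+12c^2).
\label{4b}
\end{equation}

Next we show that $a_0^2\ge3c$. Write $Y_1=-y$ with $y>0$. Equation (\ref{6}) gives
\[
2P=y^2\,\frac{3+y}{2+y}\le\frac32y^2 .
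\]
The middle expression increases with $y$ and exceeds $2/3$ at $y=0.7$, so $y<0.7$. The half-period formula for $\wp$ states that
\[
(u(x)-u_1)(u(x+\pi)-u_1)=(u_2-u_1)(u_3-u_1).
\]
The inequality of arithmetic and geometric means then gives
\[
6a_0/s\ge-y+\sqrt{3y^2+6y-2P}>(\sqrt{10}-1)\,y>3y/\sqrt2\ge\sqrt{6P},
\]
which is the claim.

Put $r=c/(sa_0)$. Then $r^2\le P/54<1/162$, and also $c<s^2/54$. Equations (\ref{3b}) and (\ref{4b}) give
\begin{align*}
&\omega\ge4s^2,\qquad 7Z\ge12a_0s^3,\qquad \dot N\ge\tfrac23sa_0^2(1+12r),\qquad |\dot R|\le8a_0s^3(1+r),\\
&7(3\omega N-2Z)=4a_0s^3+28s^2c-2a_0sc+26c^2\le4a_0s^3(1+8r).
\end{align*}
In units of $32a_0^3s^6/7$, the left side of Eq.~(\ref{2b}) is at most $(1+r)(1+8r)$ and the right side is at least $1+12r$. Since $0<r<3/8$, Eq.~(\ref{2b}) holds.

\section{Statement 2 for $\cosh\rho\ge7$}

This range contains all the sign-changing waves. We treat the harmonics $|n|\le2$ exactly and estimate the others.

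In this Appendix we divide $u$ by $a_1$, and $D_n$ and $L_+$ by $30a_1^2$, keeping the same symbols. Then
\[
a_0=t,\qquad a_1=1,\qquad a_2=\nu={\rm sech}\,\rho\le\tfrac17,\qquad a_n\le\nu^{n-1}\quad(n\ge1),
\]
where the last bound follows from log-concavity of $n/\sinh n\rho$. Moreover,
\[
D_na_n=(a*a*a)_n,\qquad D_n=\Lambda(n^4+5sn^2+\omega),\qquad \Lambda=\frac{1-\nu^2}{30\nu^2}\ge\frac85 .
\]
The number $\theta=t\nu$ equals the original $a_0$ times $\tanh\rho$. Statement 1(a), Eq.~(\ref{9}) and $E_2<1$ therefore give
\begin{equation}
0<\theta<1/\rho<0.38,\qquad s>6\theta-1 .
\label{1c}
\end{equation}

Let $v$ be even with $\av{uv}=0$, and let $Q(v)=\av{vL_+v}$. Write $v=v^L+r$, where $v^L$ has coefficients $a_nh_n$ for $|n|\le2$ and $r$ contains the harmonics $|n|\ge3$. We set $h_n=0$ for $|n|\ge3$ and define
\[
A=\theta(|h_0|+|h_2|),\qquad B=|h_1|,\qquad C=\nu^2|h_2|,\qquad S=2A+B+2C .
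\]
The number $\eta=t^2h_0+2h_1+2\nu^2h_2$ equals $-\av{ur}$, so that
\begin{equation}
\eta^2\le\frac{2\nu^4}{1-\nu^2}\av{r^2}\le\frac{\av{r^2}}{1176}.
\label{2c}
\end{equation}

{\it Low harmonics}. Symmetrizing Eq.~(\ref{11}) gives
\[
Q(v^L)=\sum_{n_1+\dots+n_4=0}a_{n_1}a_{n_2}a_{n_3}a_{n_4}\,G,\qquad
G=\tfrac12\sum_jh_{n_j}^2-\tfrac14\Big(\sum_jh_{n_j}\Big)^2 .
\]
The quadruples with all $|n_j|\le2$ are the permutations of $(n,-n,n',-n')$ and of $\pm(1,1,0,-2)$. Their contribution is
\begin{equation}
Q_0=-6\eta^2+4t^4h_0^2+12B^2+12C^2+6\theta(h_0-h_2)^2-24\theta h_1(h_0+h_2).
\label{3c}
\end{equation}
If at least two indices have $|n_j|\ge3$, then $G$ is a square. If exactly one does, then $4G=y_1^2+(y_2-y_3)^2-2y_1(y_2+y_3)$, where $y_1,y_2,y_3$ are the other three values of $h$ in any order. The complete list of these last terms, up to sign and permutation, is
\[
\begin{array}{c|c|c}
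\text{low indices}&\text{total weight}&\text{upper bound for }-G\\ \hline
(1,1,1)&8a_3&3B^2/4\\
(0,1,2)&48\theta a_3&B(|h_0|+|h_2|)/2\\
(\mp1,2,2)&24\nu^2(a_3+a_5)&B|h_2|\\
(1,1,2)&24\nu a_4&B^2\\
(0,2,2)&24t\nu^2a_4&|h_0h_2|\\
(2,2,2)&8\nu^3a_6&3h_2^2/4
\end{array}
\]
Consequently,
\begin{align}
Q_0-Q(v^L)&\le\nu^2\big[(6+24\nu^2)B^2+24AB+24(1+\nu^2)BC+24AC+6\nu^2C^2\big]\nonumber\\
&\le6.5\nu^2S^2\le0.133S^2 .
\label{4c}
\end{align}

{\it High harmonics}. We have $Q(r)\ge\sum_{|n|\ge3}\Delta_nr_n^2$ with $\Delta_n=D_n-3\max u^2$. Here $\max|u|\le t+7/3$ and $D_1\ge3t^2+3$. Equation (\ref{1c}) gives $D_n-D_1\ge\Lambda(n^2-1)(n^2-4+30\theta)$. Since $14t\le62\Lambda\theta$, we find
\[
\Delta_3\ge\Lambda(40+178\theta)-\tfrac{40}3,\qquad \Delta_n\ge\Lambda(180+388\theta)-\tfrac{40}3\quad(n\ge4).
\]
Using $\Lambda\ge8/5$ and $\nu^{-2}\le30.625\Lambda$, we obtain
\begin{equation}
\Delta_3-\tfrac12\ge50(1+5\theta),\qquad \Delta_n-\tfrac12\ge5.5(1+2\theta)\nu^{-2}\quad(n\ge4).
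\label{5c}
\end{equation}

{\it Coupling}. Let $w=a*a$. The Fourier coefficients of $u^2v^L$ are
\[
\xi_n=w_nth_0+(w_{n-1}+w_{n+1})h_1+(w_{n-2}+w_{n+2})\nu h_2 .
\]
Completing the square in each $r_n$ gives
\begin{equation}
Q(v)\ge Q(v^L)+\tfrac12\av{r^2}-18\sum_{n\ge3}\frac{\xi_n^2}{\Delta_n-1/2}.
\label{6c}
\end{equation}
The bound on $a_n$ implies
\[
w_1\le2t+2.05\nu,\qquad w_n\le\big(n-1+2\theta+\tfrac1{24}\big)\nu^{n-2}\quad(n\ge2).
\]
Hence $|\xi_3|\le(1.12+2\theta)S$, and $\xi_3^2\le1.12^2(1+5\theta)S^2$ by Eq.~(\ref{1c}).

For $n\geq2$, consecutive bounds on $w_n$ have ratio at most $2/7$. So $(\sum_{n\ge j}w_n^2)^{1/2}$ is at most $1.05$ times the bound on $w_j$ for $j\ge2$. The triangle inequality gives
\[
\nu\Big(\sum_{n\ge4}\xi_n^2\Big)^{1/2}\le0.082A+0.063B+(1.1+2.1\theta)C\le0.07S+(1+2\theta)C .
\]
The square of the right side is at most $5(0.07S)^2+\frac54(1+2\theta)^2C^2$. By Eq.~(\ref{5c}), the term subtracted in Eq.~(\ref{6c}) is therefore at most
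\[
(0.452+0.081)S^2+4.1(1+2\theta)C^2 .
\]
Together with Eq.~(\ref{4c}) this gives
\begin{equation}
Q(v)\ge Q_0-0.67S^2-4.1(1+2\theta)C^2+\tfrac12\av{r^2}.
\label{7c}
\end{equation}

{\it Lower bound for $Q_0$}. Put $m=t^2+2\nu^2\ge2\sqrt2\,\theta$, $d=h_0-h_2$ and $y=\eta/2-h_1$. Then
\[
mh_0=2y+2\nu^2d,\qquad mh_2=2y-t^2d .
\]
With $A_1=\theta|d|$ and $A_2=4\theta|y|/m$ we have $A\le A_1+A_2$ and
\begin{align*}
-24\theta h_1(h_0+h_2)&\ge-24BA_1+\frac{6m}{\theta}A_2^2-12A_2|\eta|\ge-24BA_1+16A_2^2-40\eta^2,\\
4t^4h_0^2&=4[\eta-2(h_1+\nu^2h_2)]^2\ge15(B-C)^2-60\eta^2 .
\end{align*}
We insert these bounds into Eqs.~(\ref{3c}) and (\ref{7c}), and absorb $106\eta^2$ by Eq.~(\ref{2c}). The result is
\begin{equation}
Q(v)\ge{\cal F}-0.67S^2+0.4\av{r^2},
\label{8c}
\end{equation}
where
\[
{\cal F}=12B^2+15(B-C)^2+(7.9-8.2\theta)C^2+\frac6\theta A_1^2-24BA_1+16A_2^2 .
\]
There are two cases.

(1) If $\theta\le1/6$, then
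\[
{\cal F}\ge\tfrac{86}7B^2+21\big(C-\tfrac57B\big)^2+36\big(A_1-\tfrac13B\big)^2+16A_2^2 .
\]
Since $S\le B+2C+2A_1+2A_2$, the Cauchy--Schwarz inequality gives
\[
S^2\le\Big[\tfrac7{86}\big(\tfrac{65}{21}\big)^2+\tfrac4{21}+\tfrac4{36}+\tfrac4{16}\Big]{\cal F}\le1.42\,{\cal F}.
\]

(2) If $1/6<\theta<0.38$, then $C\le\nu^2A/\theta\le(A_1+A_2)/8$. Hence $30BC\le4B(A_1+A_2)$. Also $6/\theta>140/9$, so that
\[
{\cal F}\ge14.15B^2+\tfrac{140}9\big(A_1-\tfrac9{10}B\big)^2+16\big(A_2-\tfrac18B\big)^2 .
\]
Since now $S\le B+\frac94(A_1+A_2)$, we have
\[
S^2\le\Big[\frac{3.31^2}{14.15}+\frac{81}{16}\Big(\frac9{140}+\frac1{16}\Big)\Big]{\cal F}\le1.42\,{\cal F}.
\]

In both cases Eq.~(\ref{8c}) gives $Q(v)\ge0.03S^2+0.4\av{r^2}$, which is positive for $v\ne0$. This completes the proof of Statement 2.

\end{document}
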